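\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum interference under nonperturbative current self-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been predicted that a fermion acting on itself through its own current shows no double-slit interference in the nonperturbative limit [H.-J. Wang, arXiv:1011.5258]. We prove this for the Dirac equation with a covariant current-current self-action of strength $g$, for long slits and spin directed across them. For every state and every $g\neq0$, the probability on either side of any point of the screen differs from a phase-independent value by at most $4\sqrt{mt/|g|}$, where $m$ is the mass and $t$ the time of flight. This bound is optimal within a factor of two. For every fixed square-integrable state and any number of slits, the whole pattern converges in $L^1$ to rigidly translated images of the slits as $|g|\to\infty$, so that even arbitrarily fine fringes disappear. The convergence holds if and only if $t/g^2\to0$. At bounded times it also holds for bounded states in an external electric field. Finally, a massless solution with the spin in a perpendicular direction has visibility $|g|/\sqrt{16+g^2}$, which shows that the spin current can change the outcome completely.
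\end{abstract}

\maketitle

\section{Introduction}

Double-slit fringes have been recorded with electrons and neutrons, even when the particles cross the apparatus one at a time~\cite{Jon,Tono,Zeil}. The usual account adds the waves from the two slits and therefore relies on a linear wave equation. Wang~\cite{Wang} proposed, within the theory of General Nonlocality~\cite{GN}, that the wave acts on itself through a potential proportional to its own current. The principal prediction of that paper is that interference is absent when the self-action is nonperturbative. It is reached by a formal functional integral, with no equation of motion and no error estimate. Multiple slits, axial self-action and intermediate couplings are left open there.

The aim of this paper is to turn the prediction into a theorem and to find its range of validity. We adopt the covariant coupling $A^\mu\propto j^\mu$ from which Sec.~III of Ref.~\cite{Wang} starts, and insert it in the Dirac equation. For long slits and spin directed across them, the result is the classical massive Thirring model~\cite{Thir}.

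Much is known about this model at fixed coupling. It is integrable~\cite{Mik,KN} and globally well posed for all states of finite charge~\cite{Del,Candy}. Its behavior as $t\to\infty$ has been found for small data~\cite{CL} and for generic smooth localized data~\cite{Saal,HLQ}. These results do not control the pattern as the coupling grows. The massless limit of cubic Dirac equations has also been studied~\cite{CH}, but there the mass itself tends to zero. Nonlinear diffraction has been treated mainly for the cubic Schr\"odinger equation, beginning with Manakov's far-field analysis~\cite{Man}; see also Ref.~\cite{PE}. We know of no earlier theorem on the limit of infinite coupling considered here.

We show that strong self-action suppresses the effect of the mass on the density. The two components of the spinor then carry their densities rigidly to the right and to the left, and nothing depends on the relative phases of the slits. This is not a consequence of rapid oscillation alone. For a wave initially at rest, the large phases generated by the self-action cancel in the mass term. Our starting point is instead an exact loop identity. It comes from the Riccati form of the Lax pair, which is well known~\cite{Aguirre,CPS}. Bounding an area integral by the rotation of an angle along the boundary is the idea behind the Milnor--Wood inequality~\cite{MW}. The new results are the estimates obtained in this way, Theorems 1--3.

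The paper is organized as follows. Section II sets up the equation and the quantities to be measured. Section III derives the loop identity and a bound valid at every coupling. Section IV extends the control to arbitrarily fine fringes. Section V treats the perturbative and nonperturbative cases and finds the time at which the latter regime ends. Section VI analyzes the spin current and the coupling strength, and Sec.~VII contains a summary and remarks.

\section{The formalism for a self-acting Dirac wave}

We set $\hbar=c=1$, take $m>0$, and consider
\begin{equation}
(i\gamma^\mu\partial_\mu-m-\gamma^\mu A_\mu)\Psi=0,\qquad
A^\mu=\frac g2\,\bar\Psi\gamma^\mu\Psi+V\delta^\mu_0 . \tag{2.1}
\end{equation}
Here $\Psi$ is an ordinary spinor wave function. The external potential $V(t,x)$ is real and smooth, with $V$ and $\partial_xV$ bounded. It may describe a biprism, for example. We work in the frame moving with the beam and take the wave to be uniform along the beam and along the slits. Thus $\Psi$ depends only on the time of flight $t$ and the coordinate $x$ across the slits.

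In terms of Weyl spinors, the identity $\boldsymbol\sigma\cdot(\chi^\dagger\boldsymbol\sigma\chi)=2\chi\chi^\dagger-|\chi|^2$ turns eq.~(2.1) into
\begin{equation}
\begin{aligned}
i(\partial_t+\sigma_x\partial_x)\Psi_R&=(m+g\Psi_L^\dagger\Psi_R)\Psi_L+V\Psi_R,\\
i(\partial_t-\sigma_x\partial_x)\Psi_L&=(m+g\Psi_R^\dagger\Psi_L)\Psi_R+V\Psi_L .
\end{aligned}\tag{2.2}
\end{equation}
The same identity shows that coupling the axial current to itself only replaces $g$ by $-g$. Our results hold for both signs, so they include the axial self-action.

Let $\sigma_x\chi_\pm=\pm\chi_\pm$ with $|\chi_\pm|=1$. For spin along $x$ we put $\Psi_R=u\chi_+$ and $\Psi_L=v\chi_+$. With $D_\pm=\partial_t\pm\partial_x$, eq.~(2.2) reduces exactly to
\begin{equation}
iD_+u=mv+(g|v|^2+V)u,\qquad iD_-v=mu+(g|u|^2+V)v. \tag{2.3}
\end{equation}
The pattern on the screen is $\rho=|u|^2+|v|^2$. We write $\psi_0=(u_0,v_0)$ for the wave leaving the slits and $\rho_0$ for its density. We always assume $\int\rho_0\,dx\le1$, which allows some slits to be closed.

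The substitution $(u,v,g,V)\to(\bar u,-\bar v,-g,-V)$ preserves eq.~(2.3), so in the proofs we take $g>0$. Reflection in $x$ exchanges $u$ and $v$, so each estimate for $u$ has a counterpart for $v$.

Equation (2.3) gives
\begin{equation}
D_+|u|^2=-D_-|v|^2=2m\,\mathrm{Im}(\bar uv). \tag{2.4}
\end{equation}
Hence the total charge is conserved, and for every $\xi$
\begin{equation}
\int_{\xi+t}^\infty\rho(t,x)\,dx+2\int_0^t|v(s,\xi+s)|^2ds=\int_\xi^\infty\rho_0\,dx . \tag{2.5}
\end{equation}

For $V=0$ we use Candy's theorem~\cite{Candy}: every $\psi_0\in L^2$ has a global solution in $C(\mathbb R;L^2)$, which depends continuously on $\psi_0$ on bounded time intervals and retains any Sobolev regularity of $\psi_0$. For $V\ne0$ we assume in addition that $\psi_0$ is bounded. Integrating eq.~(2.4) along characteristics, as in Ref.~\cite{Del}, gives
\begin{equation}
|u|,\,|v|\le Ue^{mt},\qquad U=\max(\|u_0\|_\infty,\|v_0\|_\infty). \tag{2.6}
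\end{equation}
Picard iteration then yields a global solution, which depends continuously in $L^2$ on uniformly bounded data. In both cases we may calculate with smooth, compactly supported data and pass to the limit at fixed $g$, because all the final inequalities involve only quantities continuous in $L^2$.

We shall compare $\rho$ with
\begin{equation}
\rho_\infty(t,x)=|u_0(x-t)|^2+|v_0(x+t)|^2,\qquad
d_g(t)=\int|\rho-\rho_\infty|\,dx . \tag{2.7}
\end{equation}
For finitely many slits, $\psi_0=\sum_ne^{i\phi_n}\psi^{(n)}$, where the $\psi^{(n)}$ have disjoint supports. Then $\rho_\infty$ is independent of the phases $\phi_n$ and equals the sum of the corresponding single-slit expressions. Let $\rho^{(n)}$ be the true pattern with only slit $n$ open, and $d_g^{(n)}$ its deviation (2.7). The interference term obeys
\begin{equation}
\Big\|\rho-\sum_n\rho^{(n)}\Big\|_{L^1}\le d_g+\sum_nd_g^{(n)}. \tag{2.8}
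\end{equation}
Thus the prediction follows once we show that $d_g\to0$ for every state.

\section{The Dirac current---its loop phase and topology}

Choose $\kappa,\lambda>0$ with $g\kappa\lambda=m$. For a real function $\vartheta(t,x)$, put
\begin{equation}
F_+=-g|v+\lambda e^{i\vartheta}|^2-V,\qquad
F_-=-g|u-\kappa e^{i\vartheta}|^2-V . \tag{3.1}
\end{equation}
We define $\vartheta$ by first solving $2\partial_x\vartheta=F_+-F_-$ on the line $t=0$, and then solving $D_+\vartheta=F_+$ along each line $x-t=\mathrm{const}$. The right sides are smooth and periodic in $\vartheta$, so the solution is smooth and global. The defect $w=D_-\vartheta-F_-$ vanishes at $t=0$.

Write $a=ue^{-i\vartheta}=a_1+ia_2$ and $b=ve^{-i\vartheta}=b_1+ib_2$. Equation (2.3) becomes
\begin{equation}
iD_+a=mb-g\lambda(2b_1+\lambda)a,\qquad
iD_-b=ma+[g\kappa(2a_1-\kappa)+w]\,b . \tag{3.2}
\end{equation}
Taking imaginary parts and using $g\kappa\lambda=m$, we find
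\begin{align*}
\kappa D_+a_1&=m\kappa b_2-2mb_1a_2-m\lambda a_2,\\
\lambda D_-b_1&=m\lambda a_2+2ma_1b_2-m\kappa b_2+\lambda wb_2 .
\end{align*}
Since $\mathrm{Im}(\bar uv)=a_1b_2-a_2b_1$, the sum of these equations and eq.~(2.4) give
\begin{equation}
D_+|u|^2=\kappa D_+a_1+\lambda D_-b_1-\lambda wb_2 . \tag{3.3}
\end{equation}
Moreover,
\begin{align*}
D_+w=D_-F_+-D_+F_-&=2g\big(D_+|u|^2-\kappa D_+a_1-\lambda D_-b_1\big)+2\partial_xV\\
&=-\frac{2m}{\kappa}\,b_2w+2\partial_xV .
\end{align*}
By eq.~(2.5), $\int_0^t|v(s,\xi+s)|ds\le\sqrt{t/2}$. Gronwall's inequality therefore gives a bound independent of $g$,
\begin{equation}
|w(t,x)|\le2t\,\|\partial_xV\|_\infty\,e^{m\sqrt{2t}/\kappa}. \tag{3.4}
\end{equation}

For $V=0$ the defect vanishes. If $\tilde j^\mu$ is the current of the shifted spinor $(u-\kappa e^{i\vartheta},v+\lambda e^{i\vartheta})$, then $d\vartheta=-\frac g2\tilde j_\mu dx^\mu$. Consequently
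\begin{equation}
\oint\tilde j_\mu dx^\mu=0 \tag{3.5}
\end{equation}
around every loop in the $(t,x)$ half-plane, at every coupling. The shifts are small when $g$ is large. We now use the local form (3.3) of this identity on two loops.

\emph{The triangle.} Let $V=0$, and let $\mathcal T$ be the triangle with apex $(t,X)$ and base $[X-t,X+t]$ at time zero. Integrate $D_+|u|^2$ over the region to the right of its left side, and $D_-|v|^2$ over the region to the right of its right side. Adding the results and using eq.~(2.4), we obtain
\begin{equation}
\Delta:=\int_X^\infty(\rho-\rho_\infty)(t,x)\,dx=\iint_{\mathcal T}D_+|u|^2\,dx\,ds . \tag{3.6}
\end{equation}
Equation (3.3) with $\kappa=\lambda=\sqrt{m/g}$ reduces this to boundary terms, so
\[
|\Delta|\le\sqrt{\frac mg}\left[\int_{\rm base}(|u_0|+|v_0|)\,dx
+2\int_{\rm right}|u|\,ds+2\int_{\rm left}|v|\,ds\right].
\]
Charge conservation in $\mathcal T$ reads
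\[
2\int_{\rm right}|u|^2ds+2\int_{\rm left}|v|^2ds=\int_{\rm base}\rho_0\,dx\le1 .
\]
By the Cauchy--Schwarz inequality, the base contributes at most $2\sqrt t$ to the bracket, and so do the two sides together. Hence $|\Delta|\le4\sqrt{mt/g}$.

\emph{The parallelogram.} Now allow $V\neq0$. Let $J=[\xi_1,\xi_2]$ have length $\ell$, and set
\begin{equation}
\begin{gathered}
\Pi=\{(s,\xi+s):0\le s\le t,\ \xi\in J\},\\
M(t)=\int_J|u(t,\xi+t)|^2d\xi,\qquad N(t)=\int_Ja_1(t,\xi+t)\,d\xi .
\end{gathered}\tag{3.7}
\end{equation}
In the coordinates $(s,\xi)$ we have $D_+=\partial_s$ and $D_-=\partial_s-2\partial_\xi$. Give the top and bottom of $\Pi$ the measure $d\xi$, and its sides the measure $2ds$. The top and the left side have total measure $\ell+2t$, and by eq.~(2.5) the integral of $|v|^2$ over them is at most one. The same holds for the bottom and the right side, where this integral is at most $\int_J\rho_0+\int_{\xi_2}^\infty\rho_0$. Therefore
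\begin{equation}
\Big|\iint_\Pi D_-b_k\,dx\,ds\Big|\le2\sqrt{\ell+2t},\qquad k=1,2. \tag{3.8}
\end{equation}
We integrate eq.~(3.3) over $\Pi$ and use eqs.~(3.4) and (3.8), together with $\iint_\Pi|v|\le t\sqrt\ell$. This yields
\begin{equation}
\big|M(t)-M(0)-\kappa[N(t)-N(0)]\big|\le\lambda R, \tag{3.9}
\end{equation}
where
\[
R=2\sqrt{\ell+2t}+2t^2\sqrt\ell\,\|\partial_xV\|_\infty\,e^{m\sqrt{2t}/\kappa}.
\]
Since $|N|\le\sqrt\ell$, it follows that for every $\kappa>0$
\begin{equation}
\mu(t):=|M(t)-M(0)|\le2\kappa\sqrt\ell+\frac{m}{g\kappa}R . \tag{3.10}
\end{equation}
When $V=0$, minimizing over $\kappa$ gives
\begin{equation}
\mu(t)\le4\sqrt{m/g}\;[\ell(\ell+2t)]^{1/4}. \tag{3.11}
\end{equation}

\emph{Optimality.} Let $V=0$, fix $t_*>0$, and take $g>4mt_*$. Choose data that are constant on $[-t_*,t_*]$, with $\rho=1/(2t_*)$, and zero elsewhere. In the triangle above this interval the solution is independent of $x$. The quantities $n=|u|^2-|v|^2$ and $Z=2u\bar v$ satisfy
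\[
\dot n=-2m\,\mathrm{Im}Z,\qquad \dot Z=in(2m+gZ),\qquad n^2+|Z|^2=\rho^2 .
\]
Put $h=2\rho-4m/g$, $n_0=2\sqrt{mh/g}$ and $\omega=gn_0/2$. Substitution shows that
\begin{equation}
n=n_0\,\mathrm{sech}\,\omega s,\qquad
Z=-\rho+h\,\mathrm{sech}\,\omega s\,(\mathrm{sech}\,\omega s+i\tanh\omega s) \tag{3.12}
\end{equation}
is a solution. At the apex $(t_*,0)$, eq.~(3.6) gives $\Delta=\int_0^{t_*}(n-n_0)\,ds$. Since $\int_0^\infty n\,ds=\pi/g$,
\[
|\Delta|\ge2\sqrt{\frac{mt_*}{g}\Big(1-\frac{4mt_*}{g}\Big)}-\frac\pi g .
\]
The right side is asymptotic to $2\sqrt{mt_*/g}$ as $g\to\infty$. Combining these estimates with the counterpart of eq.~(3.11) for $v$, we have proved the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $V=0$ and $g\ne0$. For every state with $\int\rho_0\,dx\le1$, every $t>0$, every point $X$ and every interval $B$ of length $\ell$,}
\begin{equation}
\Big|\int_X^\infty(\rho-\rho_\infty)\,dx\Big|\le4\sqrt{\frac{mt}{|g|}},\qquad
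\Big|\int_B(\rho-\rho_\infty)\,dx\Big|\le8\sqrt{\frac m{|g|}}\,[\ell(\ell+2t)]^{1/4}. \tag{3.13}
\end{equation}
\emph{In the first inequality, $4$ cannot be replaced by any constant smaller than $2$.}

\section{From finite windows to arbitrarily fine fringes}

Theorem 1 would still permit fringes of full contrast whose spacing shrinks as $g$ grows. To exclude them, we choose $\kappa$ so that $\vartheta$ locks to the phase of $u_0$. Equation (3.9) then transports the locking to later times.

Let $\alpha\neq0$ and $\beta$ be complex constants, intended to approximate $u_0$ and $v_0$ on $J$. Define
\begin{equation}
\begin{gathered}
\kappa=|\alpha|+|\beta|,\qquad
\delta^2=\frac1\ell\int_J\big(|u_0-\alpha|^2+|v_0-\beta|^2\big)dx,\\
\epsilon=\sqrt2\,\delta+\lambda,\qquad G=\epsilon^{1/2}(\kappa+\epsilon)^{3/2}.
\end{gathered}\tag{4.1}
\end{equation}
Put $\theta=\vartheta(0,x)-\arg\alpha$ and $k=\kappa|\alpha|$. Our choice of $\kappa$ gives
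\[
|\alpha-\kappa e^{i\vartheta}|^2-|\beta|^2=2k(1-\cos\theta).
\]
The equation for $\vartheta$ at $t=0$ therefore takes the form
\begin{equation}
\partial_x\theta=g\,[k(1-\cos\theta)+E(x)],\qquad 2|E|\le r^2+4\kappa r, \tag{4.2}
\end{equation}
where $r=|u_0-\alpha|+|v_0-\beta|+\lambda$. The root mean square of $r$ on $J$ is at most $\epsilon$. Hence the mean of $|E|$ is at most $\eta=\epsilon^2/2+2\kappa\epsilon$.

Consider the increasing function
\[
H(\theta)=\int_0^\theta\frac{d\sigma}{k(1-\cos\sigma)+\eta}.
\]
By eq.~(4.2), $\partial_xH\le g(1+|E|/\eta)$, so $H$ increases by at most $2g\ell$ across $J$. Each full turn of $\theta$ increases $H$ by $2\pi/\Omega$, where $\Omega=\sqrt{\eta(\eta+2k)}$. It follows that $\theta(\xi_2)-\theta(\xi_1)\le2\pi+2g\ell\Omega$. Integrating eq.~(4.2) and using $\eta\le\Omega$, we get
\[
k\int_J(1-\cos\theta)\,dx\le\frac{2\pi}g+3\ell\Omega .
\]
Now $\eta\le2\epsilon(\kappa+\epsilon)$ and $\eta+2k\le2(\kappa+\epsilon)^2$, so $\Omega\le2G$. Also $N(0)\ge|\alpha|\int_J\cos\theta\,dx-\ell\delta$ and $\kappa\delta\le G$. We arrive at the locking estimate
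\begin{equation}
\kappa\,[\,|\alpha|\ell-N(0)\,]\le\frac{2\pi}g+7\ell G . \tag{4.3}
\end{equation}
By eq.~(3.9), it implies
\begin{equation}
\kappa\,[\,|\alpha|\ell-N(t)\,]\le\frac{2\pi}g+7\ell G+\mu(t)+\lambda R . \tag{4.4}
\end{equation}

Since $|u|=|a|$, we have
\[
\int_J\big(|u(t,\xi+t)|-|\alpha|\big)^2d\xi\le\int_J\big|a-|\alpha|\big|^2d\xi
=M(t)-|\alpha|^2\ell+2|\alpha|\,[\,|\alpha|\ell-N(t)\,].
\]
Here $M(0)-|\alpha|^2\ell\le\ell\delta(\delta+2|\alpha|)\le2\ell G$. Using eq.~(4.4) and $|\alpha|\le\kappa$, we conclude that
\begin{equation}
\int_J\big(|u(t,\xi+t)|-|\alpha|\big)^2d\xi\le3\mu(t)+2\lambda R+\frac{4\pi}g+16\ell G . \tag{4.5}
\end{equation}
The auxiliary phase no longer appears. The integrand is nonnegative, so fine fringes cannot cancel in it.

\section{The general formalism for interference at any coupling}

\subsection{Perturbative Case}

Let $\psi_0$ be bounded, and let $\rho_{\rm lin}$ be the pattern at $g=0$. The linear evolution is unitary, and by eq.~(2.6) the cubic term has $L^2$ norm at most $|g|U^2e^{2mt}$. Duhamel's formula gives the standard estimate
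\begin{equation}
\|\rho-\rho_{\rm lin}\|_{L^1}\le2|g|\,tU^2e^{2mt}. \tag{5.1}
\end{equation}
Weak self-action thus leaves the ordinary Dirac fringes nearly unchanged.

\subsection{Nonperturbative Case}

Let $g\to\infty$ and $0\le t\le T_g$. We consider two situations:
\begin{itemize}
\item[(i)] $V=0$ and $T_g/g^2\to0$;
\item[(ii)] $V$ is as in Sec.~II, the data are bounded, and $T_g$ is bounded.
\end{itemize}
In both, $\mu(t)\to0$ for each fixed $J$, and $\lambda R\to0$ for each fixed $J$ and $\kappa$. These limits are uniform in $t$ and in the state. In case (i) this follows from eq.~(3.11) and from $\lambda R=2m\sqrt{\ell+2t}/(g\kappa)$. In case (ii), $R$ is bounded independently of $g$. Then eq.~(3.10) gives $\limsup\mu\le2\kappa\sqrt\ell$ for every $\kappa>0$, so $\mu\to0$.

Fix a step spinor $\psi_*=(u_*,v_*)$, equal to constants $(\alpha_J,\beta_J)$ on finitely many disjoint bounded intervals $J$ and zero elsewhere. Consider any state with $\|\psi_0-\psi_*\|_2\le\delta_0\le1$. We apply eq.~(4.5) on every interval with $\alpha_J\neq0$. We have $\sum\ell_J\delta_J^2\le\delta_0^2$, $\sum\ell_J\kappa_J^2\le8$ and $\lambda_J\to0$. H\"older's inequality gives
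\[
\sum\ell_JG_J\le\Big(\sum\ell_J\epsilon_J^2\Big)^{1/4}
\Big(\sum\ell_J(\kappa_J+\epsilon_J)^2\Big)^{3/4}\le C\delta_0^{1/2}+o(1),
\]
where $C$ is an absolute constant. Hence
\begin{equation}
\int_{\{u_*\neq0\}}\big(|u(t,\xi+t)|-|u_*(\xi)|\big)^2d\xi\le C\delta_0^{1/2}+o(1). \tag{5.2}
\end{equation}
The same bound holds for $v(t,\xi-t)$ on $\{v_*\ne0\}$.

It remains to bound the charge of $u$ and $v$ outside these two moving sets. Initially this charge is at most $\delta_0^2$. Because the total charge is conserved, it changes by at most the sum of the finitely many $\mu_J(t)$ for $u$ and $v$, which is $o(1)$. Combining these facts, we obtain
\begin{equation}
\big\||u(t)|-|u_0(\cdot-t)|\big\|_2^2+\big\||v(t)|-|v_0(\cdot+t)|\big\|_2^2
\le C\delta_0^{1/2}+o(1). \tag{5.3}
\end{equation}
The term $o(1)$ is uniform over the states within distance $\delta_0$ of $\psi_*$. A compact set of states is covered by finitely many such neighborhoods, and $\delta_0$ can be taken arbitrarily small. Finally, by the Cauchy--Schwarz inequality, $d_g(t)^2$ is at most four times the left side of eq.~(5.3).

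For rectangular slits, meaning that $\psi_0$ is itself a step spinor, we can take $\delta_0=0$. Then $G_J=O(g^{-1/2})$. If $V=0$ and $1+t\le g^2$, each term in eq.~(4.5) is $O([(1+t)/g^2]^{1/4})$, and so is the remaining charge. For $1+t>g^2$ we simply use $d_g\le2$. We have proved the following.

\medskip\noindent
\textbf{Theorem 2.} \emph{In each of the cases (i) and (ii),}
\begin{equation}
\lim_{|g|\to\infty}\ \sup_{0\le t\le T_g}d_g(t)=0, \tag{5.4}
\end{equation}
\emph{uniformly for $\psi_0$ in any fixed compact subset of the unit ball of $L^2$. In particular, for any finite number of slits, the interference term (2.8) tends to zero in $L^1$, uniformly in the phases $\phi_n$. For rectangular slits and $V=0$,}
\begin{equation}
d_g(t)\le C\left(\frac{1+t}{g^2}\right)^{1/8} \tag{5.5}
\end{equation}
\emph{for all $g\neq0$ and $t\ge0$. This constant $C$ depends only on $m$ and on the widths and moduli of the steps.}

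\subsection{The end of the nonperturbative regime}

We next show that the range of times in case (i) cannot be enlarged for any state. Let $V=0$ and fix $\psi_0\neq0$. By reflection we may assume $u_0\ne0$.

Choose a Lebesgue point $x_0$ of $\psi_0$, in the $L^2$ sense, with $u_0(x_0)\neq0$. Put $(\alpha,\beta)=\psi_0(x_0)$. The quantity $\delta$ in eq.~(4.1) tends to zero as $J$ shrinks to $x_0$. By eq.~(4.3) we can therefore fix $J$ so that $N(0)\ge\frac34|\alpha|\ell$ for all large $g$ and all sufficiently close smooth approximations of $\psi_0$. Equations (3.9) and (3.11) then provide $\tau_0>0$ such that, for $0<\tau\le\tau_0$ and large $g$,
\begin{equation}
N(s)\ge\tfrac12|\alpha|\ell\qquad\text{for }0\le s\le T:=\tau g^2 . \tag{5.6}
\end{equation}

The real part of the second equation in (3.2) is
\[
-D_-b_2=ma_1+g\kappa(2a_1-\kappa)b_1 .
\]
Fix $t_0\ge0$ and integrate over $\Pi'=\{(s,\xi+s):t_0\le s\le T,\ \xi\in J\}$. The estimate (3.8) applies to $\Pi'$, and $\|2a_1-\kappa\|_{L^2(\Pi')}\le(2+\kappa\sqrt\ell)\sqrt T$. Thus
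\[
\tfrac12m|\alpha|\ell\,(T-t_0)\le2\sqrt{\ell+2T}
+g\kappa(2+\kappa\sqrt\ell)\sqrt T\,\|v\|_{L^2(\Pi')} .
\]
This inequality passes to $L^2$ data. Dividing by $g\sqrt T$ and letting $g\to\infty$, we obtain
\begin{equation}
\liminf_{g\to\infty}\frac2\ell\|v\|^2_{L^2(\Pi')}\ge2c_*\tau,\qquad
c_*=\frac{m^2|\alpha|^2\ell}{4\kappa^2(2+\kappa\sqrt\ell)^2}. \tag{5.7}
\end{equation}

On the other hand, for $t\ge T$ and $\xi\in J$, eqs.~(2.5) and (2.7) give
\begin{align*}
2\int_{t_0}^T|v(s,\xi+s)|^2ds
&\le\int_{\xi+t_0}^\infty\rho(t_0,x)\,dx-\int_{\xi+t}^\infty\rho(t,x)\,dx\\
&\le d_g(t_0)+d_g(t)+\int_{\xi_1+2t_0}^\infty|v_0|^2dx .
\end{align*}
Choose $t_0$, independently of $g$, so that the last integral is at most $c_*\tau$. By Theorem 2, $d_g(t_0)\to0$. Averaging over $\xi\in J$ and comparing with eq.~(5.7) proves the following.

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $V=0$. For every fixed $\psi_0\ne0$ there are $c_*,\tau_0>0$ such that}
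\begin{equation}
\liminf_{|g|\to\infty}\ \inf_{t\ge\tau g^2}d_g(t)\ge c_*\tau\qquad(0<\tau\le\tau_0). \tag{5.8}
\end{equation}
\emph{Consequently, as $|g|\to\infty$, $d_g(t_g)\to0$ if and only if $t_g/g^2\to0$.}

\section{Analyses on the spin current and determination of the strength $g$}

\subsection{The role of the spin current}

Reference~\cite{Wang} estimates that the spin part of the Dirac current produces a relative shift of order $10^{-3}$. For the polarization used so far, the components of the current perpendicular to $x$ vanish. We now show that the outcome can be entirely different when they do not.

Take $V=0$ and
\[
\Psi_R=(u\chi_++v\chi_-)/\sqrt2,\qquad \Psi_L=(v\chi_++u\chi_-)/\sqrt2 .
\]
This describes a spin perpendicular to $x$, with a transverse current of magnitude $2|\mathrm{Im}(\bar uv)|$. Again $\rho=|u|^2+|v|^2$, but eq.~(2.2) now reduces to
\begin{equation}
iD_+u=(m+gS)v,\qquad iD_-v=(m+gS)u,\qquad S=\mathrm{Re}(\bar uv). \tag{6.1}
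\end{equation}
For $m=0$ this is the classical Gross--Neveu equation, whose integrability is known~\cite{NP}. We need only one elementary solution.

Let $f_1$ and $f_2$ be real bounded profiles supported in the left and right slit respectively, with $\int f_1^2\,dx=\int f_2^2\,dx=\frac12$. Take $u_0=f_1$ and $v_0=e^{i\phi}f_2$, and define
\[
p=\frac12\int_{x-t}^\infty f_1^2\,dy,\qquad q=\frac12\int_{-\infty}^{x+t}f_2^2\,dy,\qquad
\nu=g\cos\phi,\qquad W=1+\nu^2pq .
\]
The massless solution is
\begin{equation}
u=f_1(x-t)\,\frac{1-i\nu qe^{i\phi}}{W},\qquad
v=f_2(x+t)\,\frac{e^{i\phi}-i\nu p}{W}. \tag{6.2}
\end{equation}
Indeed, $gS=\nu f_1f_2/W$, while $D_+q=f_2^2$, $D_-p=f_1^2$ and $D_+p=D_-q=0$. Substitution gives eq.~(6.1). The initial conditions hold because $f_1q=f_2p=pq=0$ at $t=0$.

After the two waves have crossed, $q=1/4$ on the support of $u$. The probability of arrival on the right is then
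\begin{equation}
P(\phi)=2\int_0^{1/4}\frac{|1-i\nu e^{i\phi}/4|^2}{(1+\nu^2p/4)^2}\,dp
=\frac12+\frac{4g\sin\phi\cos\phi}{16+g^2\cos^2\phi}. \tag{6.3}
\end{equation}
The extrema occur at $\tan\phi=\pm\sqrt{16+g^2}/4$, and the visibility is
\begin{equation}
\frac{P_{\max}-P_{\min}}{P_{\max}+P_{\min}}=\frac{|g|}{\sqrt{16+g^2}}. \tag{6.4}
\end{equation}
It tends to one as $|g|\to\infty$, while the fringes become narrow in $\phi$.

The example also limits what can hold for $m>0$. The scaling $\psi\to z^{-1/2}\psi(t/z,x/z)$ preserves $g$ and the charge. An apparatus of size $z$ with mass $m$ is therefore equivalent to one of unit size with mass $zm$. At fixed $g$, the bounded solution (6.2) depends continuously on the mass on finite time intervals, by Gronwall's inequality. As $z\to0$, the probability thus approaches eq.~(6.3), whereas the first bound in eq.~(3.13) tends to zero. So that bound is false for this polarization, for every $m>0$ and $g\neq0$.

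\subsection{Determination of the strength}

We return to spin along $x$, with $V=0$. Suppose that changing the phases of the slits changes the probability in a window of width $\ell$ by $\Delta P\neq0$. Both settings have the same $\rho_\infty$. Applying Theorem 1 to each of them gives
\begin{equation}
|g|\le\frac{256\,m}{(\Delta P)^2}\,\min\Big\{t,\sqrt{\ell(\ell+2t)}\Big\}. \tag{6.5}
\end{equation}
Any observed fringe therefore bounds the coupling, without assuming that it is small and without knowledge of the slit profiles. The bound is numerically weak for laboratory electrons, whose Compton time is very short. Our $g$ is also normalized differently from the constant $q'$ of Ref.~\cite{Wang}, so eq.~(6.5) neither confirms nor contradicts the interval $[0,1]$ proposed there.

\section{Summary and Remarks}

We have proved that infinitely strong covariant self-action removes the interference of a Dirac wave polarized across long slits. The result holds for any number of slits, for arbitrary square-integrable profiles, and for both vector and axial couplings. Theorem 1 gives a bound at every coupling, with optimal dependence on $g$. Theorem 2 excludes fringes at every resolution, also in an external field, where the loop identity (3.5) is no longer exact. Theorem 3 identifies $g^2$ as the exact time scale on which the limiting pattern ceases to apply.

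The theorems concern the wave equation (2.1) in one transverse dimension. They do not address the quantized Thirring field, or the variant in Ref.~\cite{Wang} that drops $A^0$ and divides the Schr\"odinger current by the density. They also do not pass to the nonrelativistic limit, in which the bounds (3.13) become empty.

Three questions remain. First, Theorem 3 shows that rigid transport fails at times of order $g^2$, but does not determine the pattern there or prove that fringes return. Second, we do not claim that the exponent in eq.~(5.5) is optimal. Third, for the perpendicular polarization, the limit $|g|\to\infty$ at fixed positive mass and fixed slits is still open.

\end{document}
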